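\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\pD}{{}^pD}
\newcommand{\colim}{\varinjlim}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
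\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

\title[A direct proof of the duality for Cartier crystals]{A direct proof of the duality between Cartier crystals and perverse $\bF_p$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baudin's anti-equivalence between Cartier crystals and perverse constructible $\bF_p$-sheaves on a Noetherian $F$-finite scheme, including its derived form and its compatibility with proper pushforwards. The main step computes the morphisms from a complex of crystals to the residual complex of an \'etale $X$-scheme. No Riemann--Hilbert correspondence is assumed, and neither injective Cartier modules nor $\infty$-categories appear.
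\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The duality theorem}

Let $q$ be a power of a prime $p$, let $X$ be a Noetherian $F$-finite $\bF_q$-scheme, and let $F$ be its $q$-power Frobenius. A Cartier module is a quasi-coherent sheaf $M$ with a linear map $\kappa \colon F_*M \to M$. The coherent ones, modulo those on which $\kappa$ is nilpotent, form the category $\Crys_X^C$ of \emph{Cartier crystals} of Blickle and B\"ockle \cite{BB11}.

To relate them to \'etale sheaves, one fixes a \emph{unit dualizing complex}: a dualizing complex $\omega_X^\bullet$ with an isomorphism $\omega_X^\bullet \cong F^!\omega_X^\bullet$. There is always a canonical one, by \cite{BBST26}; the canonical form of the theorem in \cite{Bau23} rests on this same fact. The complex $\omega_X^\bullet$ determines a dimension function $\delta \colon X \to \bZ$, and hence two subcategories of $D^b_c(X_{\et}, \bF_q)$, introduced by Gabber \cite{Gab04}:
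\begin{align*}
\pD^{\leq 0} &= \big\{\, G \ \big|\ \cH^n(G)_{\overline{x}} = 0 \text{ for all } x \in X \text{ and } n > -\delta(x) \,\big\}, \\
\pD^{\geq 0} &= \big\{\, G \ \big|\ \cH^n(i_{\overline{\{x\}}}^!G)_{\overline{x}} = 0 \text{ for all } x \in X \text{ and } n < -\delta(x) \,\big\}.
\end{align*}
Their intersection is $\Perv_c(X, \bF_q)$. On a variety, $\delta(x) = \dim\overline{\{x\}}$ up to a shift of $\omega_X^\bullet$. Remark \ref{rem:normalization} discusses this normalization in general.

The residual complex $K$ of $\omega_X^\bullet$ is a complex of Cartier modules. For a bounded complex of Cartier modules $M$ and an \'etale $X$-scheme $U$, set
\[ \bS(M)(U) \coloneqq \fib\Big(\Hom^\bullet(M_U, K_U) \xrightarrow{\ \phi \,\mapsto\, \kappa\phi - \phi\kappa\ } \Hom^\bullet(F_*M_U, K_U)\Big). \]
We prove the main theorem of \cite{Bau23} in the following form.

\begin{theorem*}[Proposition \ref{prop:t-exact}, Theorems \ref{thm:equivalence} and \ref{thm:pushforward}]
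Let $X$ be a Noetherian $F$-finite $\bF_q$-scheme with a unit dualizing complex.
\begin{enumerate}
\item The functor $\bS$ induces an equivalence of triangulated categories
\[ D^b(\Crys_X^C)^{op} \cong D^b_c(X_{\et}, \bF_q). \]
\item It identifies $D^{\geq 0}$ with $\pD^{\leq 0}$ and $D^{\leq 0}$ with $\pD^{\geq 0}$. In particular, $(\pD^{\leq 0}, \pD^{\geq 0})$ is a t-structure and $(\Crys_X^C)^{op} \cong \Perv_c(X, \bF_q)$.
\item If $f \colon X \to Y$ is a proper morphism of semi-separated schemes as above, and $\omega_X^\bullet = f^!\omega_Y^\bullet$, then $Rf_* \circ \bS_X \cong \bS_Y \circ Rf_*$.
\end{enumerate}
\end{theorem*}

Semi-separatedness, which \cite{Bau23} assumes in all three parts, is used only in (c).

The proof runs as follows. Biduality shows that $\bS$ kills exactly the complexes with nilpotent cohomology, and the supports of the terms of $K$ show that $\bS$ is t-exact. Now let $j \colon U \to X$ be \'etale with $U$ affine. Up to local nilpotence, $j_*K_U$ is a coherent complex $P$, and $\bS(P) \cong j_!\bF_q$. The main point is the formula
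\[ \Hom_{D^b(\Crys_X^C)}(M, P) = H^0(U, \bS(M)). \]
It holds because any linear map $F_*M^i \to j_*K_U^k$ takes the form $\kappa\phi - \phi\kappa$ on an explicit extension of $M^i$. Since the sheaves $j_!\bF_q$ resolve every constructible complex, a truncation argument finishes the proof.

\subsection{Relation to earlier work}

For varieties embeddable in a smooth one, the equivalence is due to Schedlmeier \cite{Sch16}, who deduced it from the work of Emerton and Kisin \cite{EK04}. Baudin \cite{Bau23} proved the general case by composing two equivalences. One is the Riemann--Hilbert correspondence for Frobenius crystals \cite{BP09, BL19}, which also underlies the study of perverse $\bF_p$-sheaves in \cite{BBLSZ23}. The other is a Grothendieck duality between Cartier and Frobenius crystals. For the latter, he compares the derived categories of coherent, quasi-coherent and arbitrary modules of both kinds. This requires a study of injective ind-coherent Cartier modules, and Gabber's presentation of $F$-finite rings as quotients of regular ones.

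More recently, Mattis and Wei\ss\ \cite{MW24, MW25} described the derived $\infty$-categories of quasi-coherent Cartier and Frobenius modules as lax equalizers. Ren \cite{Ren26} showed that Frobenius--Cartier duality becomes formal in this language. To return to derived categories of coherent modules, \cite{Ren26} quotes the comparison theorems of \cite{Bau23}, and one still needs the Riemann--Hilbert correspondence to reach \'etale sheaves.

Our proof uses neither of the two equivalences, nor Gabber's theorem that the perverse t-structure exists. Apart from basic facts on \'etale sheaves and Zariski's main theorem, it quotes only the classical results stated in Sections \ref{ss:categorical} and \ref{ss:coherent}.

Several ideas are borrowed. The functor $\bS$ and the two $\HHom$ pairings below are those of \cite{Bau23}, and the two-term complex defining $\bS$ goes back to \cite{EK04, Ma14}. Kato \cite{Kat87} used the Frobenius trace on residual complexes to study $p$-torsion \'etale cohomology. The use of the sheaves $j_!\bF_q$, and their description by ideals, follow \cite{BP09, BL19}. That $j_*$ preserves coherence up to local nilpotence is due to \cite{BB13}. Lemma \ref{lem:indcoherent} is a case of a result of \cite{Bau23} on injective hulls, with a different proof. What we add is Proposition \ref{prop:key} and the deduction of the theorem from it.

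\subsection{Notations}
\begin{itemize}
\item All schemes are Noetherian and $F$-finite over $\bF_q$, and $F$ is the $q$-power Frobenius.
\item Complexes are bounded unless stated otherwise. We write $t_{\leq n}$, $t_{\geq n}$ for canonical truncations, and $\fib(\alpha)$ for the cone of $\alpha$ shifted by $[-1]$.
\item Between $\cO_X$-modules, $\Hom$ and $\HHom$ denote $\cO_X$-linear maps, even when the modules have more structure. The corresponding total complexes are $\Hom^\bullet$ and $\HHom^\bullet$.
\item If $M$ is quasi-coherent, $M_U$ is its pullback to an \'etale $X$-scheme $U$, and $M_{\et}$ is the associated \'etale sheaf. \'Etale pullback commutes with $F_*$, because the relative Frobenius of $U \to X$ is an isomorphism. So Frobenius and Cartier structures pull back to $U$.
\end{itemize}

\section{Preliminaries}

\subsection{Categorical preparations}\label{ss:categorical}

\begin{theorem}[{\cite[Theorem 3.2]{Miy91}}]\label{thm:miyachi}
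Let $\mathcal{B}$ be a Serre subcategory of an abelian category $\mathcal{A}$. Then $D^b(\mathcal{A}/\mathcal{B})$ is the Verdier quotient of $D^b(\mathcal{A})$, and hence of the homotopy category of bounded complexes, by the complexes with cohomology in $\mathcal{B}$.
\end{theorem}

We also recall the well-known ghost lemma.

\begin{lem}\label{lem:ghost}
In a derived category, consider $b - a + 1$ composable morphisms between complexes with cohomology in degrees $[a, b]$. If each vanishes on cohomology, their composite is zero.
\end{lem}
\begin{proof}
If $A \in D^{\leq n}$ and $A \to B$ vanishes on $\cH^n$, then it factors through $t_{\leq n - 1}B$. Apply this successively for $n = b, b - 1, \dots, a$.
\end{proof}

\subsection{Results from coherent duality}\label{ss:coherent}

For $x \in X$, let $J(x)$ be the pushforward from $\Spec \cO_{X, x}$ of the injective hull of $k(x)$. Let $\omega_X^\bullet$ be a dualizing complex. We use the following facts.

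\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} There is a bounded function $\delta \colon X \to \bZ$, dropping by one under immediate specialization, such that $\omega_X^\bullet$ is represented by a complex $K$ of injective $\cO_X$-modules with $K^i \cong \bigoplus_{\delta(x) = -i} J(x)$. This is the \emph{residual complex}. For $j \colon U \to X$ \'etale, $K_U$ has the same form, with function $\delta \circ j$ \cite[V.7, VI.1, VI.5]{Har66}.
\item\label{D2} The functor $\bD \coloneqq \HHom^\bullet(-, K)$ preserves $D^b_{\mathrm{coh}}(\cO_X)$, and on this category the evaluation map $M \to \bD\bD M$ is an isomorphism \cite[V.2]{Har66}.
\item\label{D3} For $f \colon X \to Y$ proper, $Rf_*$ has a right adjoint $f^!$ on $D^+_{\mathrm{qcoh}}$. This functor and its counit $\Tr$ commute with \'etale base change. If $\omega_Y^\bullet$ is dualizing, so is $f^!\omega_Y^\bullet$, with $\delta_X(x) = \delta_Y(f(x)) + \operatorname{trdeg}_{k(f(x))}k(x)$. For $f$ finite, $f^!$ is the derived functor of $f^\flat = \HHom(f_*\cO_X, -)$ \cite[III.6, VI.3, VII.3]{Har66}, \cite[4.1, 4.4]{Lip09}.
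\item\label{D4} (Deligne's formula.) Let $I \subseteq \cO_X$ be a coherent ideal and $j \colon U \to X$ the complement of $V(I)$. For $M$ quasi-coherent, $\psi \mapsto \psi|_U(1)$ is an isomorphism $\colim_n \HHom(I^n, M) \cong j_*M_U$ \cite[Appendix]{Har66}.
\end{enumerate}

\begin{defn}
A sheaf, or a local section of it, has \emph{dimension} $\leq d$ if $\delta \leq d$ on its support. A sheaf of dimension $\leq d$ is \emph{pure of dimension $d$} if it has no non-zero local section of dimension $\leq d - 1$.
\end{defn}

\begin{rem}\label{rem:pure}
By \ref{D1}, $K^i$ is pure of dimension $-i$. Hence so is $\HHom(N, K^i)$ for any coherent $N$. A map from a sheaf of dimension $\leq d - 1$ to a sheaf pure of dimension $d$ is zero.
\end{rem}

\subsection{Fixed points of Frobenius modules}

A \emph{Frobenius module} is a quasi-coherent sheaf $N$ with a linear map $\tau \colon N \to F_*N$. It is \emph{nilpotent} if some iterate of $\tau$ vanishes. Put $\Sol(N) \coloneqq \ker(1 - \tau \colon N_{\et} \to N_{\et})$. The next lemma is classical (compare \cite[Proposition 4.1.1]{Katz73}), and it is all we need about these objects.

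\begin{lem}\label{lem:sol}
Let $N$ be a coherent Frobenius module.
\begin{enumerate}
\item The map $1 - \tau$ is surjective on $N_{\et}$, and $\Sol(N)$ is constructible.
\item We have $\Sol(N) = 0$ if and only if $N$ is nilpotent.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may assume that $X$ is affine. A choice of generators presents $N$ as a quotient of $L = (\cO_X^n,\ v \mapsto Av^{(q)})$ for some matrix $A$, where $v^{(q)} = (v_1^q, \dots, v_n^q)$. The endomorphism $v \mapsto v - Av^{(q)}$ of $\mathbb{G}_{a, X}^n$ is \'etale, as its Jacobian is the identity. It is surjective, since on each geometric fibre its image is an open subgroup of a connected group. So $1 - \tau$ is surjective on $L_{\et}$, and hence on $N_{\et}$.

By the snake lemma, $\Sol$ is therefore exact on coherent Frobenius modules. Thus $\Sol(N)$ is a quotient of $\Sol(L)$, which is represented by an \'etale $X$-scheme of finite type.

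(b) A nilpotent operator has no non-zero fixed point. Suppose that $N$ is not nilpotent. Dividing by $\ker(\tau^n)$ for $n \gg 0$, we may assume that $N \neq 0$ and that $\tau$ is injective. Let $x$ be a generic point of the support of $N$. Then $N_x$ has finite length and $\tau^n(\mathfrak{m}_xN_x) \subseteq \mathfrak{m}_x^{q^n}N_x$, so $\mathfrak{m}_xN_x = 0$. The stalk of $N_{\et}$ at $\overline{x}$ is thus $N_x \otimes_{k(x)} k(x)^{\mathrm{sep}}$.

Take $0 \neq v \in N_x$ and a relation $\tau^nv = \sum_{i < n} a_i\tau^iv$ with $n$ minimal. Some $a_i$ is non-zero, as $\tau$ is injective. The vector $\sum_{i < n} c_i\tau^iv$ is fixed exactly when $c_i = c_{i - 1}^q + a_ic_{n - 1}^q$ for all $i$, where $c_{-1} = 0$. These equations express each $c_i$ in terms of $c = c_{n - 1}$, and leave the single condition
\[ c = \sum_{i < n} a_i^{q^{n - 1 - i}}c^{q^{n - i}}. \]
This equation is separable of degree $> 1$, so it has a non-zero root in $k(x)^{\mathrm{sep}}$.
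\end{proof}

\section{Cartier modules}

In this section we make $K$ a complex of Cartier modules, and show that complexes built from it are exhausted by coherent ones. From now on, $X$ carries a unit dualizing complex.

\subsection{Cartier crystals and coherent models}

We view the structure map of a Cartier module as an additive endomorphism with $\kappa(a^qm) = a\kappa(m)$. Let $\Coh_X^C$ be the category of coherent Cartier modules, and put $\cD \coloneqq D^b(\Crys_X^C)$. A Cartier module is \emph{ind-coherent} if it is the union of its coherent Cartier submodules. This property passes to Cartier submodules, quotients and colimits, so these modules form an abelian category $\IndCoh_X^C$.

\begin{defn}
A map of complexes of Cartier modules is a \emph{nil-quasi-isomorphism} if its cone has nilpotent cohomology sheaves. A complex is \emph{coherent} if its terms lie in $\Coh_X^C$, and \emph{admissible} if its terms are ind-coherent and its cohomology is coherent. A \emph{model} of an admissible complex $E$ is a coherent subcomplex $P \subseteq E$ whose inclusion is a quasi-isomorphism.
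\end{defn}

Let $M$ be a coherent complex and $E$ any complex of Cartier modules. Write $[M, E]$ for the morphisms in the homotopy category of Cartier modules, and set
\[ h_E(M) \coloneqq \colim_{M' \to M} [M', E]. \]
This filtered colimit runs over the nil-quasi-isomorphisms $M' \to M$ in the homotopy category of coherent complexes. It commutes with filtered colimits in $E$, because $M'$ has coherent terms. By Theorem \ref{thm:miyachi},
\begin{equation}\label{eq:roofs}
h_P(M) = \Hom_{\cD}(M, P) \quad \text{if $P$ is coherent.}
\end{equation}

\begin{lem}\label{lem:models}
Let $E$ and $E'$ be admissible complexes.
\begin{enumerate}
\item Every coherent subcomplex of $E$ lies in a model. Hence $E$ is the filtered union of its models.
\item A nil-quasi-isomorphism $E \to E'$ induces a bijection $h_E(M) \to h_{E'}(M)$ for every coherent complex $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Given a coherent subcomplex $Q$, we build a model $P \supseteq Q$ by descending induction. Suppose that $P^{i + 1}$ is chosen. The Cartier module $d^{-1}(P^{i + 1}) \subseteq E^i$ is ind-coherent, and contains $Q^i$ and $\ker d$. The sheaves $Q^i$, $P^{i + 1} \cap \im d$ and $\cH^i(E)$ are coherent. So a large enough coherent Cartier submodule $P^i \subseteq d^{-1}(P^{i + 1})$ contains $Q^i$, maps onto $P^{i + 1} \cap \im d$, and has cocycles mapping onto $\cH^i(E)$. Then $P \to E$ is injective on $\cH^{i + 1}$ and surjective on $\cH^i$.

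(b) By (a) and \eqref{eq:roofs}, $h_P(M) \to h_E(M)$ is bijective for every model $P$ of $E$, and likewise for $E'$. Choose a model $P'$ of $E'$ containing the image of $P$. Then $P \to P'$ is an isomorphism in $\cD$.
\end{proof}

\subsection{The residual complex}

\begin{lem}\label{lem:residual}
The morphism $F_*\omega_X^\bullet \to \omega_X^\bullet$ adjoint to $\omega_X^\bullet \cong F^!\omega_X^\bullet$ is represented by a unique chain map $\kappa \colon F_*K \to K$. For every coherent sheaf $M$, the map
\[ F_*\HHom(M, K^i) \longrightarrow \HHom(F_*M, K^i), \qquad \phi \longmapsto \kappa\phi, \]
is an isomorphism.
\end{lem}
\begin{proof}
Since $K$ is a bounded complex of injectives, $\kappa$ exists and is unique up to homotopy. By Remark \ref{rem:pure}, every map $F_*K^i \to K^{i - 1}$ is zero, so $\kappa$ is unique.

The adjoint $K \to F^\flat K$ is a quasi-isomorphism of bounded complexes of injective quasi-coherent sheaves, hence a homotopy equivalence. By Remark \ref{rem:pure}, neither complex has a non-zero endomorphism of degree $-1$. So $K \to F^\flat K$ is an isomorphism of complexes, and the last claim follows by adjunction.
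\end{proof}

The same argument shows that $K$ is unique up to unique isomorphism. So the complex of Cartier modules $K$ depends only on the unit dualizing complex.

\begin{constr}\label{constr:pairings}
If $N$ is a coherent Frobenius module and $M$ is a Cartier module, then $\HHom(N, M)$ is a Cartier module via $\kappa(\psi) \coloneqq \kappa \circ \psi \circ \tau$. In particular, $\bD N$ is a complex of Cartier modules.

If $M$ is a coherent complex of Cartier modules, then $\bD M$ is a complex of Frobenius modules. Here $\tau(\phi)$ is the unique linear map with
\begin{equation}\label{eq:tau}
\kappa \circ \tau(\phi) = \phi \circ \kappa,
\end{equation}
which exists by Lemma \ref{lem:residual}. Both constructions commute with \'etale pullback.
\end{constr}

\begin{lem}\label{lem:indcoherent}
For every coherent Frobenius module $N$, the complex $\bD N$ is admissible.
\end{lem}
\begin{proof}
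Its cohomology is coherent by \ref{D2}. The term $\HHom(N, K^i)$ is the union of its coherent subsheaves $Q$, so it suffices to place each $Q$ in a coherent Cartier submodule. Let $I \subseteq J$ be the annihilators of $Q$ and of $dQ$, and set
\[ P \coloneqq \big\{\, s \in \HHom(N, K^i) \ \big|\ Is = 0 \text{ and } J\,ds = 0 \,\big\}. \]
This subsheaf contains $Q$. It is stable under $\kappa$, because $a\kappa(s) = \kappa(a^qs)$ and $d\kappa = \kappa d$.

The sheaf $N/JN$ has dimension $\leq -i - 1$, so $\HHom(N/JN, K^i) = 0$. As $K^i$ is injective, restriction is then an isomorphism
\[ \HHom(N/IN, K^i) \cong \HHom(JN/IN, K^i). \]
It identifies $P$ with the $i$-cocycles of $\bD(JN/IN)$. That complex vanishes in degree $i - 1$, since $JN/IN$ has dimension $\leq -i$. Hence $P \cong \cH^i(\bD(JN/IN))$, which is coherent.
\end{proof}

\section{Duality between Cartier crystals and perverse sheaves}

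We first show that $\bS$ is defined on crystals and respects t-structures. We then treat the sheaves $j_!\bF_q$, deduce the equivalence, and finish with pushforwards.

\subsection{The duality functor}

\begin{defn}
For complexes of Cartier modules $M$ and $E$, let
\[ \partial \colon \Hom^\bullet(M, E) \longrightarrow \Hom^\bullet(F_*M, E), \qquad \partial\phi \coloneqq \kappa\phi - \phi\kappa. \]
Define $\bS(M)$ to be the complex of \'etale $\bF_q$-sheaves whose value on $U$ is $\fib(\partial)$ for the pair $(M_U, K_U)$.
\end{defn}

This is a triangulated functor on the homotopy category. Since $K_U$ has injective terms, a quasi-isomorphism $M' \to M$ induces a quasi-isomorphism $\bS(M)(U) \to \bS(M')(U)$ for every $U$.

\begin{prop}\label{prop:basic}
Let $M$ be a coherent complex of Cartier modules.
\begin{enumerate}
\item The terms of $\bS(M)$ have no higher cohomology on any \'etale $X$-scheme $U$, and are flasque on the Zariski site of $U$.
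\item We have $\bS(M) \cong \fib\big(1 - \tau \colon (\bD M)_{\et} \to (\bD M)_{\et}\big)$, and $\cH^n(\bS(M)) \cong \Sol(\cH^n(\bD M))$.
\item The complex $\bS(M)$ is acyclic if and only if $M$ has nilpotent cohomology.
\end{enumerate}
In particular, $\bS$ induces a triangulated functor $\cD^{op} \to D^b_c(X_{\et}, \bF_q)$ which kills no non-zero object.
\end{prop}
\begin{proof}
(a) On $U$, each term is a finite sum of sheaves $\HHom(L, K^i_U)$ with $L$ coherent. These are flasque because $K_U^i$ is injective. They are quasi-coherent, so their \'etale and Zariski cohomology agree.

(b) By \eqref{eq:tau}, $\partial\phi = \kappa \circ (\phi - \tau(\phi))$, so the first claim follows from Lemma \ref{lem:residual}. The second follows from the long exact sequence, \ref{D2} and Lemma \ref{lem:sol}(a).

(c) By Lemma \ref{lem:ghost}, $M$ has nilpotent cohomology if and only if $\kappa^n \colon F^n_*M \to M$ is zero in $D(\cO_X)$ for some $n$. By \ref{D2}, this is equivalent to $\bD(\kappa^n) = 0$. Lemma \ref{lem:residual} and \eqref{eq:tau} identify $\bD(\kappa^n)$ with $\tau^n \colon \bD M \to F^n_*\bD M$. By Lemma \ref{lem:ghost} again, the condition is that $\bD M$ has nilpotent cohomology. Now apply (b) and Lemma \ref{lem:sol}(b).

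The last assertion follows from (b), (c), Lemma \ref{lem:sol}(a) and Theorem \ref{thm:miyachi}.
\end{proof}

\begin{rem}
Part (b) says that $\bS$ is the functor $\Sol \circ\, \bD$ of \cite{Bau23}, computed with the residual complex.
\end{rem}

\subsection{The perverse t-structure}

We do not yet know that $\pD^{\leq 0}$ and $\pD^{\geq 0}$ form a t-structure. It is clear, however, that they are closed under extensions, and that $\pD^{\leq 0} \subseteq \pD^{\leq 1}$ and $\pD^{\geq 1} \subseteq \pD^{\geq 0}$. Moreover,
\begin{equation}\label{eq:disjoint}
\pD^{\leq -1} \cap \pD^{\geq 0} = 0.
\end{equation}
Indeed, let $G \neq 0$ be in $D^b_c(X_{\et}, \bF_q)$, and let $x$ be a generic point of the closure of its support. By constructibility, $G_{\overline{x}} \neq 0$. Near $x$, the complex $G$ is supported on $\overline{\{x\}}$, so $(i^!_{\overline{\{x\}}}G)_{\overline{x}} = G_{\overline{x}}$. This stalk cannot lie both in degrees $< -\delta(x)$ and in degrees $\geq -\delta(x)$.

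\begin{prop}\label{prop:t-exact}
For $M \in \cD$, we have
\[ M \in \cD^{\geq 0} \iff \bS(M) \in \pD^{\leq 0} \qquad \text{and} \qquad M \in \cD^{\leq 0} \iff \bS(M) \in \pD^{\geq 0}. \]
\end{prop}
\begin{proof}
For the forward implications, it suffices to show that $\bS(M)$ lies in $\pD^{\leq 0} \cap \pD^{\geq 0}$ when $M \in \Coh_X^C$. Let $x \in X$ and $Z = \overline{\{x\}}$.

If $n > -\delta(x)$, then $K^n_x = 0$, so $\cH^n(\bS(M))_{\overline{x}} = 0$ by Proposition \ref{prop:basic}(b). Thus $\bS(M) \in \pD^{\leq 0}$.

By Proposition \ref{prop:basic}(a), $i_{Z, *}i_Z^!\bS(M)$ is the subcomplex of sections of $\bS(M)$ supported on $Z$. On any \'etale $U$, the term of $\bS(M)$ in degree $n$ is
\[ \HHom(M_U, K_U^n) \oplus \HHom(F_*M_U, K_U^{n - 1}). \]
If $n < -\delta(x)$, both summands are pure of dimension $> \delta(x)$, so they have no non-zero section supported over $Z$. Thus $\bS(M) \in \pD^{\geq 0}$.

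For the converses, consider the triangles $\bS(t_{\geq n + 1}M) \to \bS(M) \to \bS(t_{\leq n}M) \xrightarrow{+1}$. If $\bS(M) \in \pD^{\leq 0}$, take $n = -1$. The third term then lies in $\pD^{\leq 0} \cap \pD^{\geq 1}$. If $\bS(M) \in \pD^{\geq 0}$, take $n = 0$. The first term then lies in $\pD^{\leq -1} \cap \pD^{\geq 0}$. In each case this term vanishes by \eqref{eq:disjoint}. So does the corresponding truncation of $M$, by Proposition \ref{prop:basic}.
\end{proof}

\begin{rem}\label{rem:normalization}
In \cite{Bau23}, the perverse t-structure is written with $\dim\overline{\{x\}}$ in place of $\delta(x)$, after shifting $\omega_X^\bullet$ on each connected component so that the two agree. Such a shift exists exactly when $\dim\overline{\{x\}}$ drops by one under immediate specialization, for instance when $X$ is local or of finite type over a field. We then recover the statement as it is written there.

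In general this normalization is an additional hypothesis, as noted in \cite{Ren26}. For example, the surface $\Spec \bF_q[[t]][s]$ has the closed point $(ts - 1)$ of codimension one. The formulation with $\delta$ is then the only correct one for this functor, because $\pD^{\leq 0}$ determines the function defining it: it contains $(\bF_q)_{\overline{\{x\}}}[n]$ if and only if $n \geq \delta(x)$.
\end{rem}

\subsection{The crystal attached to an \'etale morphism}

\begin{defn}
An object $P \in \cD$ is \emph{good} if $\Hom_{\cD}(M, P) \to \Hom(\bS(P), \bS(M))$ is bijective for every $M \in \cD$.
\end{defn}

\begin{prop}\label{prop:key}
Let $j \colon U \to X$ be \'etale, with $U$ affine. Then there is a good object $P$ with $\bS(P) \cong j_!\bF_q$.
\end{prop}
\begin{proof}
By Zariski's main theorem, $U$ is open in a finite $X$-scheme $g \colon \overline{U} \to X$. Let $I$ be an ideal defining $\overline{U} \setminus U$. For $n \geq 1$, the sheaf $N_n \coloneqq g_*I^n$ is a coherent Frobenius module via $a \mapsto a^q$. Put
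\[ E_n \coloneqq \bD N_n \qquad \text{and} \qquad E \coloneqq j_*K_U. \]
Each $E_n$ is admissible by Lemma \ref{lem:indcoherent}. We take for $P$ a model of $E_1$.

The diagonal copy of $U$ is open and closed in $U \times_X \overline{U}$, because $j$ is \'etale and $g$ is separated. Let $e$ be the corresponding idempotent. As $I$ is the unit ideal on $U$, we have $e \in \Gamma(U, (N_n)_U)$ for all $n$, and $\tau(e) = e$. Therefore $\psi \mapsto \psi_U(e)$ defines compatible maps of complexes of Cartier modules $E_n \to E$. The composite $P \to E$ corresponds to a map $P_U \to K_U$ commuting with $\kappa$, and so gives a class
\[ u \in H^0(U, \bS(P)) = \Hom(j_!\bF_q, \bS(P)). \]

\medskip\noindent\emph{Step 1: The map $u$ is an isomorphism.}

The evaluation map $N_1 \to \bD P$ is a quasi-isomorphism by \ref{D2}. It commutes with $\tau$, by \eqref{eq:tau} and the formula $\kappa(\psi(\tau a)) = \kappa(\psi)(a)$. By Proposition \ref{prop:basic}(b), we get $\bS(P) \cong \Sol(N_1)$, and $u$ corresponds to the section $e$.

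The solutions of $a^q = a$ in a structure sheaf are the locally constant $\bF_q$-valued functions. So $\Sol(N_1)_{\overline{x}}$ is the space of $\bF_q$-valued functions on the fibre $\overline{U}_{\overline{x}}$ that vanish outside $U_{\overline{x}}$. The map $u$ sends the standard basis of $(j_!\bF_q)_{\overline{x}}$ to the characteristic functions of the points of $U_{\overline{x}}$. It is thus bijective on stalks.

\medskip\noindent\emph{Step 2: We have $\colim E_n \cong E$.}

This is local on $X$, so let $X = \Spec A$ and $\overline{U} = \Spec B$. Put $W = K^i(X)$ and $H = \Hom_A(B, W)$. By \ref{D4},
\[ \colim_n \Hom_A(I^n, W) = \colim_n \Hom_B(I^n, H) = \Gamma(U, \widetilde{H}). \]
For an affine open $\Spec C \subseteq U$, multiplication $C \otimes_A B \to C$ is the projection onto the factor $Ce$. Since $C$ is flat and $B$ is finite over $A$, we get
\[ C \otimes_B H = e \cdot (C \otimes_A H) = e \cdot \Hom_C(C \otimes_A B,\ C \otimes_A W) \cong C \otimes_A W, \]
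where the last map is evaluation at $e$. So evaluation at $e$ identifies $\widetilde{H}|_U$ with $K^i_U$, as required.

\medskip\noindent\emph{Step 3: The terms of $E$ are ind-coherent, and $\Hom_{\cD}(M, P) \cong h_E(M)$ for every coherent complex $M$.}

The first claim follows from Step 2. The map $E_n \to E_{n + 1}$ is surjective with kernel $\bD(N_n/N_{n + 1})$. On this kernel $\kappa = 0$, because $I^{qn} \subseteq I^{n + 1}$. So all maps in $P \to E_1 \to E_2 \to \cdots$ are nil-quasi-isomorphisms. By \eqref{eq:roofs}, Lemma \ref{lem:models}(b) and Step 2,
\[ \Hom_{\cD}(M, P) = h_P(M) \cong \colim_n h_{E_n}(M) \cong h_E(M). \]

\medskip\noindent\emph{Step 4: We have $h_E(M) \cong H^0(U, \bS(M))$.}

Let $M' \to M$ be a nil-quasi-isomorphism of coherent complexes. By adjunction, $\bS(M')(U)$ is the fibre of $\partial \colon \Hom^\bullet(M', E) \to \Hom^\bullet(F_*M', E)$. By Proposition \ref{prop:basic}, its $H^0$ is $H^0(U, \bS(M))$. The kernel of $\partial$ is the complex of maps commuting with $\kappa$, whose $H^0$ is $[M', E]$. This gives an exact sequence
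\[ H^{-2}(\coker\partial) \to [M', E] \to H^0(U, \bS(M)) \to H^{-1}(\coker\partial). \]
We show that the outer terms vanish in the colimit over $M'$. An element of $\coker\partial$ is represented by finitely many linear maps $c \colon F_*M'^i \to E^k$. Treating them one at a time, it suffices to find a quasi-isomorphism of coherent complexes $M'' \to M'$ along which $c$ pulls back into the image of $\partial$.

The image of $c$ is coherent, so by Step 3 it lies in a coherent Cartier submodule $Q \subseteq E^k$. Define
\[ M''^i \coloneqq M'^i \oplus Q, \qquad \kappa(m, s) \coloneqq \big(\kappa m,\ \kappa s - c(m)\big). \]
Let $M''^{i - 1}$ be the fibre product of Cartier modules $M'^{i - 1} \times_{M'^i} M''^i$, and leave the other terms unchanged. The new differentials in degrees $i - 2$, $i - 1$ and $i$ are $m \mapsto (dm, 0)$, the second projection, and $(m, s) \mapsto dm$. Then $M'' \to M'$ is surjective with acyclic kernel $Q \xrightarrow{=} Q$. The linear map $\phi \colon M''^i \to E^k$ given by $\phi(m, s) = s$ satisfies
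\[ (\partial\phi)(m, s) = \kappa s - \big(\kappa s - c(m)\big) = c(m). \]
This completes Step 4.

\medskip
By construction, the bijection $\Hom_{\cD}(M, P) \to \Hom(j_!\bF_q, \bS(M))$ of Steps 3 and 4 sends $\alpha$ to $\bS(\alpha) \circ u$. Since $u$ is an isomorphism, $P$ is good.
\end{proof}

\subsection{The equivalence}

\begin{lem}\label{lem:approximation}
For $G \in D^b_c(X_{\et}, \bF_q)$ and $m \in \bZ$, there is a triangle $\bS(P) \to G \to R \xrightarrow{+1}$ with $P$ good and $R \in \pD^{\leq -m}$.
\end{lem}
\begin{proof}
By the five lemma, the good objects form a triangulated subcategory. The functor $\bS$ is fully faithful on it, so its essential image is triangulated as well. By Proposition \ref{prop:key}, this image contains every bounded complex whose terms have the form $j_!\bF_q$, with $j \colon U \to X$ \'etale and $U$ affine.

Such sheaves generate all \'etale $\bF_q$-sheaves and are closed under finite sums, and constructible sheaves are Noetherian objects \cite[IX.2]{SGA4}. So $G$ is represented by a bounded above complex with terms of this form. For $n \gg 0$, take for $\bS(P)$ the subcomplex of terms in degrees $\geq -n$. Then $R$ lies in degrees $< -n$, and $\delta$ is bounded.
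\end{proof}

\begin{theorem}\label{thm:equivalence}
The functor $\bS \colon D^b(\Crys_X^C)^{op} \to D^b_c(X_{\et}, \bF_q)$ is an equivalence. Hence $(\pD^{\leq 0}, \pD^{\geq 0})$ is a t-structure, and $\bS$ restricts to an equivalence $(\Crys_X^C)^{op} \cong \Perv_c(X, \bF_q)$.
\end{theorem}
\begin{proof}
The second sentence follows from the first and Proposition \ref{prop:t-exact}. Let $a = \min\delta$, so that $\pD^{\leq 0} \subseteq D^{\leq -a}$ and $D^{\geq -a} \subseteq \pD^{\geq 0}$ in $D^b_c(X_{\et}, \bF_q)$.

\medskip\noindent\emph{Full faithfulness.} Let $M, M' \in \cD$, and apply Lemma \ref{lem:approximation} to $\bS(M)$. As $P$ is good, the map $\bS(P) \to \bS(M)$ comes from a map $M \to P$. Complete it to a triangle $L \to M \to P \xrightarrow{+1}$. Then $\bS(L) \cong R$ lies in $\pD^{\leq -m} \subseteq D^{\leq -a - m}$, and $L \in \cD^{\geq m}$ by Proposition \ref{prop:t-exact}. If $m$ is large compared with $M'$, degree reasons make the first and third maps below bijective:
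\[ \Hom_{\cD}(M', M) \longrightarrow \Hom_{\cD}(M', P) \longrightarrow \Hom(\bS(P), \bS(M')) \longleftarrow \Hom(\bS(M), \bS(M')). \]
The second is bijective because $P$ is good.

\medskip\noindent\emph{Essential surjectivity.} Let $G \in D^b_c(X_{\et}, \bF_q)$. After a shift, we may assume that $G \in D^{\geq -a}$. Apply Lemma \ref{lem:approximation} with $m = 2$, and consider the triangle $A \to \bS(P) \to B \xrightarrow{+1}$, where
\[ A \coloneqq \bS(t_{\geq 1}P) \in \pD^{\leq -1} \qquad \text{and} \qquad B \coloneqq \bS(t_{\leq 0}P) \in \pD^{\geq 0}. \]
Since $A \in D^{\leq -a - 1}$, we have $\Hom(A, G) = 0$. So $\bS(P) \to G$ factors through a map $B \to G$. Let $C$ be its cone. The triangle $G \to C \to B[1]$ shows that $C \in \pD^{\geq -1}$. The octahedral axiom gives a triangle $R \to C \to A[2]$, so $C \in \pD^{\leq -2}$. By \eqref{eq:disjoint}, $C = 0$, and $G \cong \bS(t_{\leq 0}P)$.
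\end{proof}

\subsection{Compatibility with proper pushforwards}

Let $f \colon X \to Y$ be a proper morphism of semi-separated schemes, and let $\omega_Y^\bullet$ be a unit dualizing complex. Give $\omega_X^\bullet \coloneqq f^!\omega_Y^\bullet$ the unit structure $f^!\omega_Y^\bullet \cong f^!F^!\omega_Y^\bullet \cong F^!f^!\omega_Y^\bullet$. The second isomorphism identifies two right adjoints of $F_*Rf_* = Rf_*F_*$. So, by adjunction,
\begin{equation}\label{eq:trace}
\Tr \circ\, Rf_*(\kappa) = \kappa \circ F_*(\Tr) \quad \text{in } D(\cO_Y).
\end{equation}

Let us recall how $Rf_*$ is computed on crystals. Fix a finite affine open cover of $X$. For a complex $M$ in $\IndCoh_X^C$, let $M \to \check{C}(M)$ be its alternating \v{C}ech resolution. The terms of $\check{C}(M)$ are finite sums of Cartier modules $j_*M^i_U$, with $j \colon U \to X$ an affine open. They are ind-coherent: one reduces to $M^i$ coherent, and applies \ref{D4} and Construction \ref{constr:pairings}. They are $f_*$-acyclic as sheaves, because $j$ and $fj$ are affine.

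It follows that the ind-coherent Cartier modules with $f_*$-acyclic underlying sheaf form a class adapted to $f_* \colon \IndCoh_X^C \to \IndCoh_Y^C$, and that $Rf_*M = f_*\check{C}(M)$. For $M$ coherent, this complex is admissible, as $f$ is proper. By Lemma \ref{lem:models}(a), $D^b(\Coh_Y^C)$ is equivalent to the full subcategory of admissible complexes in $D^b(\IndCoh_Y^C)$, since every map or homotopy from a coherent complex lands in a model. We obtain $Rf_* \colon D^b(\Coh_X^C) \to D^b(\Coh_Y^C)$. It preserves nilpotence of cohomology by Lemma \ref{lem:ghost}, and the induced functor is the derived pushforward of Cartier crystals.

\begin{theorem}\label{thm:pushforward}
There is a natural isomorphism $Rf_* \circ \bS_X \cong \bS_Y \circ Rf_*$ of functors $D^b(\Crys_X^C)^{op} \to D^b_c(Y_{\et}, \bF_q)$.
\end{theorem}
\begin{proof}
Let $K_X$ and $K_Y$ be the residual complexes. By \ref{D3}, $\delta_Y(f(x)) \leq \delta_X(x)$, so $f_*K_X^i$ and $F_*f_*K_X^i$ have dimension $\leq -i$. By Remark \ref{rem:pure}, they have no non-zero map to $K_Y^{i - 1}$. Hence $\Tr$ is represented by a unique chain map $f_*K_X \to K_Y$, and \eqref{eq:trace} is an equality of chain maps. In other words, $\Tr$ commutes with $\kappa$.

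Let $M$ be a coherent complex, and put $C = \check{C}(M)$. For $V \to Y$ \'etale, let $f' \colon U \to V$ be the base change of $f$. For $L \in \{C, F_*C\}$, consider the map
\[ \Hom^\bullet\big(L_U, (K_X)_U\big) \longrightarrow \Hom^\bullet\big((f_*L)_V, (K_Y)_V\big), \qquad \phi \longmapsto \Tr_V \circ f'_*\phi. \]
The terms of $L_U$ are $f'_*$-acyclic and those of the residual complexes are injective, so this is a quasi-isomorphism by \ref{D3}. The two maps commute with $\partial$, because $\Tr$ commutes with $\kappa$. We thus get quasi-isomorphisms, natural in $M$,
\[ f_*\bS_X(M) \longleftarrow f_*\bS_X(C) \longrightarrow \bS_Y(f_*C). \]
The left-hand side is $Rf_*\bS_X(M)$ by Proposition \ref{prop:basic}(a). The right-hand side is $\bS_Y(Rf_*M)$, since $\bS_Y$ inverts quasi-isomorphisms.
\end{proof}

\end{document}
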